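\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Vsub}{\mathcal V_{\leq 1}}
\newcommand{\Vone}{\mathcal V_1}
\newcommand{\Pl}{\mathcal P}
\newcommand{\UU}{\mathcal U}
\newcommand{\BB}{\mathbb B}
\newcommand{\id}{\mathrm{id}}
\newcommand{\up}{\mathord{\uparrow}}
\newcommand{\down}{\mathord{\downarrow}}
\newcommand{\Up}{\mathord{\Uparrow}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ttt}{\mathsf{tt}}
\newcommand{\fff}{\mathsf{ff}}
\newcommand{\one}{\mathbf 1}

\title{Domain Logic with Function Spaces and Probabilistic Powerdomains
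Is Recursively Axiomatizable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the Jung--Tix problem in effective form and extend domain theory
in logical form to higher-order probabilistic types. Every domain built
from finite pointed posets by products, sums, function spaces, the Plotkin
and probabilistic powerdomains, and recursion has an effective basis and a
recursively enumerable entailment relation. Closure of FS-domains under
these constructions does not suffice for this: we exhibit two effectively
given FS-domains whose function space has no effective basis.
\end{abstract}

\section{Introduction}

Jung and Tix asked for a Cartesian closed category of continuous domains
that is closed under the probabilistic powerdomain \cite{JungTix}.
One reason to insist on continuous domains is that finite observations
describe them. They can be effectively given \cite{Smyth}, and, in the
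bifinite case, Abramsky's domain theory in logical form equips every type
with a complete finitary logic \cite{Abramsky}. We ask whether these
benefits survive when function spaces and probabilistic powerdomains are
nested.

Chen, Kou and Lyu answered the question of Jung and Tix with the class
$\omega\mathbf{FVA}$ \cite{ChenKouLyu}, and Xi, Shen and Zhao then proved
that all pointed FS-domains are closed under the probabilistic powerdomain
\cite{XiShenZhao}. On the logical side, Abramsky's framework was carried
over to stably compact spaces in \cite{JungSunderhauf,JKM,Kegelmann}, and
logics for valuations were given in \cite{Heckmann,MoshierJung}.
The function space has been the obstacle; see the survey \cite{JungCDTLF}.
We know of no earlier complete effective logic for types that combine it
freely with valuations.

We write $\Vsub(D)$, $\Vone(D)$ and $\Pl(D)$ for the subprobability,
probability and Plotkin powerdomains of $D$, and $[D\to E]$ for the space
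of Scott-continuous maps. The flat domain $\{\bot,\ttt,\fff\}$ is denoted
by $\BB$. In the logic, a formula $\varphi$ over $D$ has an open reading
$O(\varphi)$ and a compact reading $K(\varphi)$, and $\varphi$
\emph{entails} $\psi$ if $K(\varphi)\subseteq O(\psi)$. Formulas follow the
structure of types. For example, $\langle\varphi\rangle_r$ says that a
valuation gives $\varphi$ probability above $r$, and $\varphi\to\psi$ says
that a function sends $\varphi$ into $\psi$. A domain is \emph{effectively
given} if entailment is recursively enumerable (r.e.) and it has an
effective basis. Section~\ref{sec:prelim} makes these terms precise.

\begin{theorem}\label{thm:main}
There is a class of effectively given pointed FS-domains that contains all
finite pointed posets and is effectively closed under finite products,
separated sums, function spaces, $\Vsub$, $\Vone$, $\Pl$, and bilimits of
computable sequences.

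In particular, let $D$ be obtained from finite pointed posets by these
constructions and recursive domain equations. Then $D$ has an effective
basis and entailment in $D$ is r.e., uniformly in the description of $D$.
\end{theorem}

Thus every valid entailment, at every type, has a finite certificate that
can be checked mechanically. One might expect this to follow by reading
the closure theorems for FS-domains effectively. It does not.

\begin{theorem}\label{thm:negative}
There is an effectively given pointed FS-domain $D$, with decidable
entailment and a computable FS approximate identity with computable
separators, such that $Y=[D\to\Vsub(\BB^2)]$ has no effective basis.
Moreover, entailment in $[Y\to\BB]$ is not r.e.
\end{theorem}

The difficulty is to produce points. Reasoning about $[D\to E]$ requires a
basis of $D$, and $D$ may itself be a function space. Jung's proof of
Cartesian closure \cite{Jung} selects one function for each finite pattern
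that happens to be realized, and Theorem~\ref{thm:negative} shows that
realizability cannot be recognized in general. We instead approximate each
type by a product of finite posets and polytopes of stochastically monotone
tables. A table is turned into a function by averaging over a random grid
point. If the codomain is a finite poset, the average is rounded back into
that poset by maximizing a supermodular function.

Approximation by factorization, randomized grid rounding and interior
contraction are ideas of \cite{ChenKouLyu}. The class introduced there does
not contain all RB-domains, and here we need every finite pointed poset.
The monotonicity of maximizers is Topkis's argument \cite{Topkis}. For
non-effective results on function spaces into RB-domains, see
\cite{LuanLi}. The example for Theorem~\ref{thm:negative} exploits a
non-simplicial cone, as do the examples separating FS-domains from
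RB-domains \cite{ChenKouLyuRB,Abbadini}. Abramsky's logic is decidable; we
prove only enumerability, and we do not know whether entailment is
decidable at all the types of Theorem~\ref{thm:main}.

Section~\ref{sec:prelim} sets up the logic and the notions of
computability. The approximants are constructed in
Section~\ref{sec:construction}. Section~\ref{sec:main} gives one entailment
rule for each constructor and proves Theorem~\ref{thm:main}, and
Section~\ref{sec:negative} proves Theorem~\ref{thm:negative}.

\section{Preliminaries}\label{sec:prelim}

All domains are pointed and countably based. Our general references are
\cite{AbramskyJung,Gierz}. We write $\ll$ for the way-below relation and
$\Up x=\{y:x\ll y\}$. Maps are ordered pointwise, and juxtaposition denotes
composition. A Scott-continuous map $q:D\to D$ is \emph{finitely separated}
by a finite set $M$ if each $x$ admits $m\in M$ with $q(x)\leq m\leq x$.
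This implies $q(x)\ll x$. An \emph{FS-domain} has an \emph{FS approximate
identity}, that is, a directed family of such maps with supremum $\id_D$.

We use the following known facts about FS-domains.
\begin{enumerate}
\item They are closed under finite products, separated sums, function
spaces, retracts and bilimits \cite{Jung,AbramskyJung}, and under $\Vsub$
and $\Vone$ \cite[Theorem~1.1]{XiShenZhao}. In particular, the maps
$q\ll\id_D$ in $[D\to D]$ form a directed set with supremum $\id_D$.
\item Their Lawson topology is compact and metrizable. The compact
saturated sets are exactly the Lawson-closed upper sets \cite{Gierz}.
\item Every continuous subprobability valuation extends uniquely to a Borel
measure. The Scott topology of $\Vsub(D)$ is generated by the sets
$\{\mu:\mu(U)>r\}$ with $U$ Scott open \cite{Tix,AMJK}.
\item $\Pl(D)$ consists of the \emph{lenses}, the nonempty Lawson-closed
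order-convex sets. Here $A\leq A'$ means $A\subseteq\down A'$ and
$A'\subseteq\up A$. Its Scott topology is generated by the sets
$\{A:A\subseteq U\}$ and $\{A:A\cap U\neq\varnothing\}$
\cite[Section~6.2]{AbramskyJung}.
\end{enumerate}
All these constructions are locally continuous functors. The Kleisli
extension of $k:D\to\Vsub(E)$, or of $k:D\to\Pl(E)$, is written
$k^\dagger$. If $M$ separates $q$, then the lenses spanned by subsets of
$M$ separate $\Pl(q)$: for $A$, take those $m$ with $q(x)\leq m\leq x$ for
some $x\in A$. So $\Pl$ also preserves FS-domains.

\begin{definition}
A \emph{presentation} of an FS-domain $D$ is a decidable set of atoms
$\alpha$, each with a Scott-open set $O(\alpha)$ and a compact saturated
set $K(\alpha)\supseteq O(\alpha)$. \emph{Formulas} are built from atoms by
finite, possibly empty, conjunctions and disjunctions. Both readings
interpret these as intersections and unions. We require, for every
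Scott-open $U$, that
\begin{equation}\label{eq:base}
 x\in U\quad\Longrightarrow\quad
 x\in O(\varphi)\text{ and }K(\varphi)\subseteq U
 \text{ for some formula }\varphi .
\end{equation}
We write $\varphi\vdash\psi$ for $K(\varphi)\subseteq O(\psi)$.
\end{definition}

A finite poset has its elements $a$ as atoms, with $O(a)=K(a)=\up a$.
For powerdomains and function spaces the atoms are as follows, where $r$ is
a rational number in $(0,1)$.
\[
\begin{array}{l|l|l|l}
 \text{domain}&\text{atom}&\text{open reading}&\text{compact reading}\\ \hline
 \Vsub(D),\ \Vone(D)&\langle\varphi\rangle_r&
   \mu(O(\varphi))>r&\mu(K(\varphi))\geq r\\
 \Pl(D)&\Box\varphi&A\subseteq O(\varphi)&A\subseteq K(\varphi)\\
 &\Diamond\varphi&A\cap O(\varphi)\neq\varnothing&
   A\cap K(\varphi)\neq\varnothing\\
 {[D\to E]}&\varphi\to\psi&f[K(\varphi)]\subseteq O(\psi)&
   f[O(\varphi)]\subseteq K(\psi)
\end{array}
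\]
The atoms of a separated sum are the formulas of its summands. The atoms of
a product, or of a bilimit, are the formulas of its factors, or stages,
read through the projections.

A \emph{basis system} of $D$ is a sequence of points $b_n$ and Scott-open
sets $W_n\subseteq\up b_n$ such that, whenever $u\ll x$, some $n$ satisfies
$x\in W_n$ and $u\leq b_n$. A countable basis gives one, with
$W_n=\Up b_n$. If $x$ lies in an open set $U$, then $x\in W_n$ and
$b_n\in U$ for some $n$. Hence $\{b_n:x\in W_n\}$ is directed with supremum
$x$.

Call a sequence $y=(y_n)$ in $E$ \emph{monotone} if $y_n\leq y_m$ whenever
$b_m\in W_n$. Such a sequence defines a map by directed suprema:
\begin{equation}\label{eq:fy}
 f_y(x)=\sup\{y_n:x\in W_n\},\qquad
 f_y^{-1}(U)=\bigcup\{W_n:y_n\in U\}\quad(U\text{ Scott open}).
\end{equation}
So $f_y$ is Scott continuous. Every $f\in[D\to E]$ equals $f_y$ for
$y_n=f(b_n)$.

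\begin{lemma}\label{lem:present}
The atoms above form presentations.
\end{lemma}
\begin{proof}
The inclusions $O(\alpha)\subseteq K(\alpha)$, the openness of $O(\alpha)$
and the upperness of $K(\alpha)$ are immediate. It remains to check
compactness, and \eqref{eq:base} for a subbase. Products and sums are
clear. In a bilimit with embeddings $\iota_n$ and projections $p_n$, we have
$p_n^{-1}(K)=\up\iota_n[K]$ for upper sets $K$, and the sets $p_n^{-1}(U)$
form a base.

The set $K(\langle\varphi\rangle_r)$ is a continuous image of a closed set
of measures in the weak$^*$ topology over the Lawson space of $D$.
Similarly, $K(\Box\varphi)$ and $K(\Diamond\varphi)$ are continuous images
of closed subsets of its Vietoris hyperspace. So they are compact. Every
open $U$ is the directed union of the sets $O(\varphi)$ with
$K(\varphi)\subseteq U$. This gives \eqref{eq:base} for the subbases in
facts (3) and (4).

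The Scott topology of $[D\to E]$ is generated by the sets
$\{f:f(x)\in U\}$. Indeed, a Scott-open neighbourhood of $f$ contains
$q'fq$ for some finitely separated $q,q'$. If $M$ separates $q$, every $g$
with $q'f(m)\ll g(m)$ for all $m\in M$ lies above $q'fq$, and $f$ is such a
$g$. If $f(x)\in U$, choose $\psi$ with $f(x)\in O(\psi)$ and
$K(\psi)\subseteq U$. Then choose $\varphi$ with $x\in O(\varphi)$ and
$K(\varphi)\subseteq f^{-1}O(\psi)$. The atom $\varphi\to\psi$ satisfies
\eqref{eq:base}. Finally, $K(\varphi\to\psi)$ consists of the maps $f_y$
with $y$ monotone and $y_n\in K(\psi)$ whenever $b_n\in O(\varphi)$. These
sequences form a closed set in the product of the Lawson topologies, and
$y\mapsto f_y$ is continuous by \eqref{eq:fy}.
\end{proof}

\begin{definition}
An open subset of a presented domain is \emph{effective} if it is an r.e.\
union of sets $O(\varphi)$. A map $f$ is \emph{computable} if
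$f^{-1}O(\psi)$ is effective, uniformly in $\psi$. A point $x$ is
\emph{computable} if $\{\varphi:x\in O(\varphi)\}$ is r.e.
An \emph{effective basis} is a basis system whose points are uniformly
computable and whose open sets are uniformly effective. A presented domain
is \emph{effectively given} if it has an effective basis and $\vdash$ is
r.e.
\end{definition}

For an effective basis, the relation $b_m\in W_n$ between indices is an
r.e.\ abstract basis with ideal completion $D$. If $\vdash$ is r.e., then
so is the inclusion of $K(\varphi)$ in an effective open set, by
compactness. In particular $\bot$ is then computable.

\begin{lemma}\label{lem:computable}
Computable maps are closed under composition, pairing and both Kleisli
extensions. Projections, evaluation, $x\mapsto\delta_x$ and
$x\mapsto\{x\}$ are computable. If $g:C\times D\to E$ is computable and
entailment in $D$ is r.e., then the transpose $C\to[D\to E]$ is computable.
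All of this is uniform.
\end{lemma}
\begin{proof}
For evaluation, $f(x)\in O(\psi)$ if and only if $x\in O(\varphi)$ and
$f\in O(\varphi\to\psi)$ for some $\varphi$. For the transpose, enumerate
$g^{-1}O(\psi)$ as a union of rectangles $O(\chi_j)\times O(\varphi_j)$.
Then $g(c,\cdot)\in O(\varphi\to\psi)$ if and only if some finite set $J$
satisfies $c\in\bigcap_JO(\chi_j)$ and $\varphi\vdash\bigvee_J\varphi_j$.
For valuations,
\[
 (k^\dagger\mu)(O(\psi))=\sup_n\frac1n\sum_{0<j<n}
 \mu\bigl(k^{-1}O(\langle\psi\rangle_{j/n})\bigr).
\]
For lenses, $k^\dagger A\in O(\Box\psi)$ if and only if
$A\subseteq k^{-1}O(\Box\psi)$, and $k^\dagger A\in O(\Diamond\psi)$ if and
only if $A$ meets $k^{-1}O(\Diamond\psi)$. These conditions are effective
by compactness of $A$. The other claims are immediate.
\end{proof}

\section{Construction of block approximants}\label{sec:construction}

For finite pointed posets $L,Q$, put $\Delta(L,Q)=[L\to\Vsub(Q)]$.
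We regard it as a rational polytope in $\mathbb R^{L\times Q}$, whose
coordinate $f_{l,y}$ is the mass of $f(l)$ at $y$. For any vector $f$ put
$f(l)(U)=\sum_{y\in U}f_{l,y}$. The order and the norm are
\[
 f\leq f'\iff f(l)(U)\leq f'(l)(U)\text{ for all }l,U,\qquad
 \|f\|=\max_{l,U}|f(l)(U)|,
\]
where $U$ ranges over the upper sets of $Q$. Directed suprema in
$\Delta(L,Q)$ are Euclidean limits.

\begin{lemma}\label{lem:rational}
For $h\in\Delta(L,Q)$ and $0<t<1$, there is a rational point
$z\in\Delta(L,Q)$ with $th\leq z\leq h$.
\end{lemma}
\begin{proof}
Consider the face on which $f(l)(U)=0$ whenever $h(l)(U)=0$. It is a
rational polytope containing $t'h$, where $t<t'<1$. Any rational point of
this face close enough to $t'h$ will do.
\end{proof}

A \emph{block} is a finite product of finite pointed posets and polytopes
$\Delta(L,Q)$. A point of a block is \emph{rational} if all its polytope
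components are. By Lemma~\ref{lem:rational}, the rational points form an
effective basis. The associated open set is $W_z=\up z$ in a finite poset,
and
\[
 W_z=\{f:z(l)(U)<f(l)(U)\text{ whenever }z(l)(U)>0\}
\]
in a polytope. Consequently a Scott-continuous map on a block is computable
as soon as its values at rational points are uniformly computable.

\begin{definition}
An \emph{approximant} of an FS-domain $D$ through an FS-domain $X$ is a
pair of Scott-continuous maps $e:D\to X$ and $r:X\to D$ with
$re\leq\id_D$. A family of approximants is \emph{cofinal} if every
$q\ll\id_D$ lies below one of the composites $re$. It is \emph{computable}
if the presented domains $X$ and programs for $e,r$ can be listed.
\end{definition}

To verify cofinality, it is enough to dominate every member of one directed
family with supremum $\id_D$. No rate of convergence is part of the data.

\begin{lemma}\label{lem:transitive}
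Let $(e_i,r_i)$ be a cofinal family of approximants of $D$ through domains
$Y_i$.
\begin{enumerate}
\item If each $Y_i$ has a cofinal family $(e_{ij},r_{ij})$, then the pairs
$(e_{ij}e_i,\,r_ir_{ij})$ form a cofinal family for $D$.
\item If the family is computable and the $Y_i$ are blocks, then $D$ has an
effective basis.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Given $q\ll\id_D$, interpolation yields $i$ with $q\ll r_ie_i$. Since
$r_ie_i$ is the directed supremum of the maps $r_ipe_i$ with
$p\ll\id_{Y_i}$, we have $q\leq r_ipe_i\leq r_ir_{ij}e_{ij}e_i$ for some
$p$ and $j$.

(2) Take the points $r_i(z)$ and the open sets $e_i^{-1}(W_z)$, for
rational $z\in Y_i$. If $e_i(x)\in W_z$, then
$r_i(z)\leq r_ie_i(x)\leq x$. If $u\ll x$, then $u\ll r_ie_i(x)$ for some
$i$. Hence $u\leq r_i(z)$ for some rational $z$ with $e_i(x)\in W_z$.
\end{proof}

Our task is to approximate $\Vsub(X)$, $\Pl(X)$ and $[X\to X']$ through
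blocks when $X,X'$ are blocks. We begin with a version of the randomized
rounding of \cite{ChenKouLyu}. The noise used has a box-spline density.

\begin{lemma}[Grid rounding]\label{lem:grid}
Let $\Delta=\Delta(L,Q)$. For $N\geq1$ one can compute a finite set
$G_N\subseteq\Delta$ of rational points containing $0$, a rational number
$\varepsilon_N$, and a Scott-continuous map $\rho_N:\Delta\to\Vsub(G_N)$
with the following properties. Here $G_N$ has the order of $\Delta$.
\begin{enumerate}
\item $\rho_N(f)$ has mass one, and $\|p-f\|\leq\varepsilon_N$ for
$p\in\supp\rho_N(f)$.
\item $\varepsilon_N\to0$ as $N\to\infty$.
\item For rational $f$, the valuation $\rho_N(f)$ is rational and can be
computed exactly.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Xi$ consist of the unit vectors $e_{l,y}$ and the differences
$e_{l,y'}-e_{l,y}$ with $y<y'$. Each $\xi\in\Xi$ satisfies $\xi\geq0$.
If $f\leq f'$ in $\Delta$, then $f'-f$ is a nonnegative combination of
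$\Xi$, by the splitting lemma \cite{Jones}; see also
\cite[Lemma~2.2]{XiShenZhao}.

\emph{Step 1: monotone noise.}
Let $(u_\xi)$ be independent and uniform on $[0,1)$. For a vector $v$, let
$\lambda(v)$ be the law of $\lfloor v+\sum_\xi u_\xi\xi\rfloor$, with the
floor taken in each coordinate. Fix $\xi$ and $t\geq0$. Replace $u_\xi$ by
the fractional part $u'_\xi$ of $u_\xi-t$, which is again uniform. Then
$t+u'_\xi=u_\xi+j$ with an integer $j\geq0$. Under this coupling, the
lattice point drawn for $v+t\xi$ is the one drawn for $v$ plus $j\xi$.
So $\lambda(v)(A)\leq\lambda(v+t\xi)(A)$ for every upper set $A$ of lattice
points. The noise has a density, because $\Xi$ contains the unit vectors.
Hence each point probability of $\lambda(v)$ is continuous in $v$.

\emph{Step 2: staying in the polytope.}
The point $f^\circ$ given by
$f^\circ_{l,y}=|\down l|/((|L|+1)|Q|)$ is interior to $\Delta$. Indeed, its
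coordinates are positive, its total masses are below one, and its
coordinates increase strictly with $l$. Compute an integer $C\geq1$ such
that $f^\circ+w/C\in\Delta$ whenever all coordinates of $w$ have absolute
value at most $|\Xi|+1$. Put
\[
 G_N=\Delta\cap(N+C)^{-1}\mathbb Z^{L\times Q},\qquad
 \varepsilon_N=\frac{C}{N+C}.
\]
Let $\rho_N(f)$ be the image of $\lambda(Nf+Cf^\circ)$ under division by
$N+C$. Every point of its support has the form $(Nf+Cf')/(N+C)$ with
$f'\in\Delta$. This proves (1), and (2) is clear. By Step~1, $\rho_N$ is
monotone and Euclidean continuous, hence Scott continuous. For rational
$f$, its probabilities are volumes of explicit rational polytopes, which
gives (3).
\end{proof}

To round into a finite poset we will need a whole chain of reconstructions
of a grid point, arranged so that the chains of neighbouring grid points
interleave.

\begin{definition}
A \emph{sampler of length $n$} for a block $X$ consists of a finite pointed
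poset $G$ with a reflexive symmetric relation $\sim$, a Scott-continuous
map $a:X\to\Vsub(G)$ whose values have mass one, and monotone maps
$c_0,\ldots,c_n:G\to X$ with rational values, such that
\begin{align}
 p&\sim p' &&(p,p'\in\supp a(x)),\label{eq:S1}\\
 c_j(p)&\leq c_{j+1}(p') &&(p\sim p',\ j<n),\label{eq:S2}\\
 c_n(p)&\leq x &&(p\in\supp a(x)).\label{eq:S3}
\end{align}
It is \emph{$q$-accurate} if $q(x)\leq c_0(p)$ for all $x$ and all
$p\in\supp a(x)$.
\end{definition}

\begin{lemma}\label{lem:sampler}
Given a block $X$, one can list samplers for $X$ so that, for every $n$ and
every $q\ll\id_X$, the list contains a $q$-accurate sampler of length $n$.
The listed maps $a$ can be evaluated exactly at rational points.
\end{lemma}
\begin{proof}
For a finite poset take $G=X$, $a(x)=\delta_x$, $c_j=\id$, and equality for
$\sim$. Samplers of equal length can be multiplied, using product
valuations. So we may assume $X=\Delta(L,Q)$.

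Take $G=G_N$ and $a=\rho_N$, and let $p\sim p'$ mean
$\|p-p'\|\leq2\varepsilon_N$. Then \eqref{eq:S1} holds. List all $N$, all
$n$, and all rational monotone tables $c_0,\ldots,c_n$ that satisfy
\eqref{eq:S2} and
\begin{equation}\label{eq:LP}
 c_n(p)\leq f\qquad(p\in G_N,\ f\in X,\ \|p-f\|\leq\varepsilon_N).
\end{equation}
These conditions are decidable by linear programming, and \eqref{eq:LP}
implies \eqref{eq:S3}.

We show that accurate tables exist. The domain $X$ is FS; let $(q_i)$ be an
FS approximate identity. The maps $s=tq_i$ with $0<t<1$ form a directed
family with supremum $\id_X$, and so do their powers $s^{2n+3}$. Choose
$s=tq_i$ with $q\leq s^{2n+3}$, and let $M$ separate $q_i$. Choose
$\varepsilon>0$ with $\varepsilon\leq(1-t)m(l)(U)$ for all positive values
$m(l)(U)$, $m\in M$. If $q_i(f)\leq m\leq f$ and
$\|f-f'\|\leq\varepsilon$, then $tm\leq f'$. Hence, for $f,f'\in X$,
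\begin{equation}\label{eq:robust}
 \|f-f'\|\leq\varepsilon\quad\Longrightarrow\quad s(f)\leq f'.
\end{equation}
Choose $N$ with $2\varepsilon_N\leq\varepsilon$, and put $k_j=2(n-j)+1$.
The restriction of $s^{k_j}$ to $G_N$ is a point of
$\Delta(G_N\times L,Q)$. By Lemma~\ref{lem:rational} there is a rational
monotone table $c_j$ with
\[
 s^{k_j+1}(p)\leq t\,s^{k_j}(p)\leq c_j(p)\leq s^{k_j}(p)\qquad(p\in G_N).
\]
For $p\sim p'$ and $j<n$, \eqref{eq:robust} gives
\[
 c_j(p)\leq s^{k_j-1}(p')=s^{k_{j+1}+1}(p')\leq c_{j+1}(p').
\]
If $\|p-f\|\leq\varepsilon_N$, it also gives $c_n(p)\leq s(p)\leq f$ and
$c_0(p)\geq s^{2n+2}(p)\geq s^{2n+3}(f)\geq q(f)$. So these tables are on
the list, and the sampler is $q$-accurate.
\end{proof}

The next lemma selects, monotonically, a quantile of any valuation that is
close to being supported on a chain. Let $F$ be a finite poset and $\UU$
its set of upper sets. We identify $y\in F$ with $\{U\in\UU:y\in U\}$. This
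is an order embedding of $F$ in the powerset $2^{\UU}$.

\begin{lemma}[Rounding into a finite poset]\label{lem:quantile}
Put $g=1/(6|\UU|)$. There is a Scott-continuous map
$S:\Vsub(F)\to2^{\UU}$, exactly computable at rational points, with the
following property. Let $y_0\leq\cdots\leq y_n$ in $F$ and
$\gamma=\frac1{n+1}\sum_j\delta_{y_j}$. If $\|\nu-\gamma\|<g$, then
$S(\nu)=y_i$ for some $i$.
\end{lemma}
\begin{proof}
For $T\subseteq\UU$ put
\[
 \Phi_\nu(T)=\sum_{U\in T}\Bigl(\nu(U)-\frac23\Bigr)+g|T|^2 .
\]
If $\nu\leq\nu'$, convexity of the square gives
\[
 \Phi_\nu(T\cap T')+\Phi_{\nu'}(T\cup T')\geq\Phi_\nu(T)+\Phi_{\nu'}(T').
\]
So if $T$ maximizes $\Phi_\nu$ and $T'$ maximizes $\Phi_{\nu'}$, then
$T\cap T'$ maximizes $\Phi_\nu$. Taking $\nu=\nu'$ shows that $\Phi_\nu$
has a least maximizer $S(\nu)$. The general case shows that $S$ is
monotone. Along a directed family with supremum $\nu$, the values of $S$
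are eventually equal to some $T\subseteq S(\nu)$. In the limit $T$
maximizes $\Phi_\nu$, so $T=S(\nu)$. Thus $S$ is Scott continuous.

Put $\theta=\frac23-2g|S(\nu)|$, so that $\frac13\leq\theta\leq\frac23$.
Removing or adding one set cannot increase $\Phi_\nu(S(\nu))$. Therefore
\[
 \nu(U)\geq\theta+g\quad(U\in S(\nu)),\qquad
 \nu(U)\leq\theta-g\quad(U\notin S(\nu)).
\]
If $\|\nu-\gamma\|<g$, it follows that $S(\nu)=\{U:\gamma(U)>\theta\}$.
Let $i$ be the largest integer strictly below $(n+1)(1-\theta)$. Then
$0\leq i\leq n$, and $\gamma(U)>\theta$ exactly when $y_i\in U$.
\end{proof}

\begin{proposition}\label{prop:blocks}
For blocks $X,X'$, each of $\Vsub(X)$, $\Pl(X)$ and $[X\to X']$ has a
computable cofinal family of approximants through blocks, uniformly in $X$
and $X'$.
\end{proposition}
\begin{proof}
Let $(G,\sim,a,c_0,\ldots,c_n)$ run through the list of
Lemma~\ref{lem:sampler}. In each case below we build an approximant $(e,r)$
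from the sampler. If the sampler is $q$-accurate, then $re$ dominates
$\Vsub(q)$, $\Pl(q)$ or $f\mapsto fq$, respectively. For $q\ll\id_X$, these
maps form directed families with supremum the identity, so cofinality
follows. The maps $e,r$ are computable by Lemma~\ref{lem:computable} and
by exact evaluation at rational points.

\emph{Case 1: valuations.}
Use the block $\Vsub(G)=\Delta(1,G)$, with $e=a^\dagger$ and
$r=\Vsub(c_0)$. The valuation $\Vsub(c_0)(a(x))$ lies below $\delta_x$, and
above $\delta_{q(x)}$ in the accurate case. Taking Kleisli extensions gives
$re\leq\id$ and $\Vsub(q)\leq re$, respectively.

\emph{Case 2: lenses.}
Use the finite pointed poset $\Pl(G)$. Let $\sigma_0(x)$ be the
order-convex hull of $\supp a(x)$. If $x\leq x'$, the splitting lemma
couples the probability valuations $a(x)$ and $a(x')$ along the order of
$G$. Hence $\sigma_0(x)\leq\sigma_0(x')$. The map
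\[
 \sigma(x)=\sup_{z\ll x}\sigma_0(z)
\]
is Scott continuous. It is computable, since the supremum may be restricted
to rational $z$ with $x\in W_z$. We have $\Pl(c_0)\sigma_0(x)\leq\{x\}$,
and $\{q(x)\}\leq\Pl(c_0)\sigma_0(x)$ in the accurate case. Both
inequalities pass to $\sigma$ by taking suprema. Put $e=\sigma^\dagger$ and
$r=\Pl(c_0)$, and take Kleisli extensions as before.

The space $[X\to X']$ is the product of the spaces of maps into the factors
of $X'$. So two cases remain.

\emph{Case 3: maps into a polytope $\Delta(L,Q)$.}
Use the block $[G\to\Delta(L,Q)]=\Delta(G\times L,Q)$, with
\[
 e(f)=fc_0,\qquad r(T)(x)=\sum_{p\in G}a(x)(\{p\})\,T(p).
\]
The map $r(T)$ is Scott continuous, since each coordinate $r(T)(x)(l)(U)$
is the integral of a nonnegative monotone function against $a(x)$. The
value $re(f)(x)$ is an average of the points $f(c_0(p))$ with
$p\in\supp a(x)$. So it lies below $f(x)$, and above $f(q(x))$ in the
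accurate case.

\emph{Case 4: maps into a finite pointed poset $F$.}
Keep only the samplers with $n\geq6|\UU|$. Let $H$ be the set of tuples
$w=(w_0,\ldots,w_n)$ of monotone maps $G\to F$ such that
\begin{equation}\label{eq:pattern}
 w_j(p)\leq w_{j+1}(p')\qquad(p\sim p',\ j<n).
\end{equation}
Ordered pointwise, $H$ is an explicit finite pointed poset. By
\eqref{eq:S2}, $e(f)=(fc_0,\ldots,fc_n)$ defines a Scott-continuous map
into $H$. For $w\in H$ put
\[
 \nu_w(x)=\frac1{n+1}\sum_{j=0}^n\Vsub(w_j)(a(x)),\qquad
 r(w)(x)=S(\nu_w(x)).
\]
This is monotone in $w$ and Scott continuous in $x$, with values in
$2^{\UU}$. We claim that the values lie in $F$.

Fix $p_0\in\supp a(x)$. The points $y_j=w_j(p_0)$ form a chain, because
$p_0\sim p_0$. Let $p\in\supp a(x)$ and $U\in\UU$. By \eqref{eq:S1} and
\eqref{eq:pattern}, for $j<n$, $y_j\in U$ implies $w_{j+1}(p)\in U$, and
$w_j(p)\in U$ implies $y_{j+1}\in U$. So the numbers of indices $j$ with
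$y_j\in U$ and with $w_j(p)\in U$ differ by at most one. Averaging over $p$
gives
\[
 \Bigl\|\nu_w(x)-\frac1{n+1}\sum_j\delta_{y_j}\Bigr\|\leq\frac1{n+1}<g.
\]
By Lemma~\ref{lem:quantile}, $r(w)(x)=w_i(p_0)$ for some $i$, as claimed.
For $w=e(f)$ this value is $f(c_i(p_0))$, and
$c_0(p_0)\leq c_i(p_0)\leq c_n(p_0)\leq x$. Hence it lies below $f(x)$, and
above $f(q(x))$ in the accurate case.
\end{proof}

Case~4 is where patterns become functions. Every tuple that passes the
finite test \eqref{eq:pattern} yields a Scott-continuous map, so there is
no need to know which patterns are realized.

\section{Proof of the main theorem}\label{sec:main}

We first reduce entailment in a constructed domain to entailment in its
constituents. Each case of the following proof is a sound and complete rule
with finitely many premises. Only the rule for function spaces uses a
basis.

\begin{proposition}\label{prop:entail}
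Suppose that entailment is r.e.\ in $D$ and in $E$. Then it is r.e.\ in
$D\times E$, $D+E$, $\Vsub(D)$, $\Vone(D)$ and $\Pl(D)$. If $D$ has an
effective basis, it is also r.e.\ in $[D\to E]$. All of this is uniform.
\end{proposition}
\begin{proof}
By distributivity, it suffices to treat a conjunction of atoms on the left
and a disjunction of atoms on the right. A \emph{counterexample} is a point
in all the compact readings on the left and in none of the open readings on
the right.

\emph{Products and sums.}
In a product, the entailment holds if and only if it holds in one
component. In a sum, it fails if the left side is empty and holds if the
left side mentions both summands. Otherwise it reduces to the summand
mentioned on the left.

\emph{Valuations.}
Consider $\bigwedge_{i\in I}\langle\varphi_i\rangle_{r_i}\vdash
\bigvee_{j\in J}\langle\psi_j\rangle_{s_j}$. Call a pair
$(A,B)\in2^I\times2^J$ \emph{excluded} if
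$\bigwedge_A\varphi_i\vdash\bigvee_B\psi_j$. A counterexample exists if and
only if there are weights $m_{A,B}\geq0$, zero on all excluded pairs, with
\[
 \sum m_{A,B}\leq1,\qquad
 \sum_{A\ni i}m_{A,B}\geq r_i\quad(i\in I),\qquad
 \sum_{B\not\ni j}m_{A,B}\leq s_j\quad(j\in J).
\]
Given a counterexample $\mu$, let $m_{A,B}$ be the measure of the set of
$x$ with $A=\{i:x\in K(\varphi_i)\}$ and $B=\{j:x\notin O(\psi_j)\}$.
Given weights, place mass $m_{A,B}$ on a counterexample to
$\bigwedge_A\varphi_i\vdash\bigvee_B\psi_j$. So the entailment holds if and
only if, for some set of excluded pairs, the linear system with those
weights set to zero is infeasible. This is r.e. For $\Vone$, require total
weight one.

\emph{Lenses.}
Consider
$\bigwedge_i\Box\varphi_i\wedge\bigwedge_k\Diamond\varphi'_k\vdash
\bigvee_j\Box\psi_j\vee\bigvee_l\Diamond\psi'_l$. Put
$\varphi=\bigwedge_i\varphi_i$ and $\psi'=\bigvee_l\psi'_l$. The set
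$Z=K(\varphi)\setminus O(\psi')$ is Lawson closed and order-convex. Every
counterexample is contained in $Z$, and if there is one, then $Z$ is one.
So the entailment holds if and only if $\varphi\vdash\psi'$, or
$\varphi\wedge\varphi'_k\vdash\psi'$ for some $k$, or
$\varphi\vdash\psi'\vee\psi_j$ for some $j$.

\emph{Functions.}
Consider $\bigwedge_i(\varphi_i\to\psi_i)\vdash
\bigvee_j(\varphi'_j\to\psi'_j)$, and let $(b_n,W_n)$ be an effective basis
of $D$. Impose the following r.e.\ list of conditions on a sequence
$y=(y_n)$ in $E$.
\begin{enumerate}
\item[(a)] $y_n\notin O(\psi)$ or $y_m\in K(\psi)$, for every formula
$\psi$ and all $n,m$ with $b_m\in W_n$.
\item[(b)] $y_n\in K(\psi_i)$, for all $n,i$ with $b_n\in O(\varphi_i)$.
\item[(c)] $y_n\notin O(\psi'_j)$ for some $n\in R$, for every $j$ and
every finite set $R$ with $K(\varphi'_j)\subseteq\bigcup_{n\in R}W_n$.
\end{enumerate}
If $f$ is a counterexample, then $y_n=f(b_n)$ satisfies (a) and (b).
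For (c), take $x\in K(\varphi'_j)$ with $f(x)\notin O(\psi'_j)$, and
$n\in R$ with $x\in W_n$. Then $y_n\leq f(x)$, so $y_n\notin O(\psi'_j)$.

Conversely, let $y$ satisfy the list. By (a) and \eqref{eq:base}, $y$ is
monotone, so $f_y$ is defined. For $x\in O(\varphi_i)$, there is $n$ with
$x\in W_n$ and $b_n\in O(\varphi_i)$. Then (b) gives
$f_y(x)\in K(\psi_i)$. If $f_y$ mapped $K(\varphi'_j)$ into $O(\psi'_j)$,
then \eqref{eq:fy} and compactness would give a finite set $R$
violating (c). So $f_y$ is a counterexample.

Each condition is closed in the product of the Lawson topologies. By
compactness, the entailment holds if and only if some finite part of the
list is unsatisfiable. Write such a part as a disjunction of conjunctions
of conditions $y_n\in K(\cdot)$ and $y_n\notin O(\cdot)$. One conjunction
is unsatisfiable exactly when its conditions on a single coordinate $n$
are, and that is an entailment in $E$. Hence unsatisfiability is r.e.
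\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mathbf E$ be the class of presented FS-domains that have r.e.\
entailment and a computable cofinal family of approximants through blocks.
Its members are effectively given by Lemma~\ref{lem:transitive}(2). It
contains all finite pointed posets. Entailment in blocks is r.e.\ by
Proposition~\ref{prop:entail}.

Let $D,E\in\mathbf E$, with approximants through blocks $X_i$ and $X'_j$.
Proposition~\ref{prop:entail} makes entailment r.e.\ in each constructed
domain. By local continuity and Lemma~\ref{lem:computable}, the domains
\[
 D\times E,\qquad[D\to E],\qquad\Vsub(D),\qquad\Pl(D)
\]
have computable cofinal families of approximants through
\[
 X_i\times X'_j,\qquad[X_i\to X'_j],\qquad\Vsub(X_i),\qquad\Pl(X_i),
\]
respectively. The first of these is a block. For the others, apply
Proposition~\ref{prop:blocks} and Lemma~\ref{lem:transitive}(1).
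The sum $D+E$ is a retract of $\BB\times D\times E$ by the evident
computable maps. The domain $\Vone(D)$ is a retract of $\Vsub(D)$ by the
map $\mu\mapsto\mu+(1-\mu(D))\delta_\bot$, which is computable because
$\bot$ is. A retraction pair is a cofinal family with one member, so both
domains belong to $\mathbf E$. Evaluation and transposition are computable
by Lemma~\ref{lem:computable}. Thus $\mathbf E$ is Cartesian closed, both
with all Scott-continuous maps and with the computable ones.

Now let $D$ be the bilimit of a sequence $D_n$ that lies uniformly in
$\mathbf E$ and has uniformly computable embedding--projection pairs.
The limit projections and embeddings form a computable cofinal family of
approximants through the $D_n$. So Lemma~\ref{lem:transitive}(1) gives one
through blocks. An entailment between atoms of $D$ mentions finitely many
stages. The projections are onto, so at a later stage $D_N$ it becomes an
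inclusion
\[
 \bigcap_i\up\iota_i[K(\varphi_i)]\subseteq U,
\]
where the $\iota_i$ are computable embeddings into $D_N$ and $U$ is an
effective open set. By \eqref{eq:base} and Lawson compactness, this holds
if and only if there are formulas $\chi_i$ over $D_N$ with
$K(\varphi_i)\subseteq\iota_i^{-1}O(\chi_i)$ and
$K(\bigwedge_i\chi_i)\subseteq U$. These conditions are r.e. Hence
$D\in\mathbf E$.

Finally, the canonical solution of a finite system of recursive domain
equations is the bilimit of the iterates that start from the one-point
domain. The connecting pairs are uniformly computable by
Lemma~\ref{lem:computable}. Every step above computes programs for the
result from programs for the arguments, which proves the last assertion.
\end{proof}

\section{FS-domains are not effectively Cartesian closed}\label{sec:negative}

We use a three-dimensional domain that is thickened in a fourth direction
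if a given Turing machine halts. The thickening does not disturb finite
separation. However thin it is, it destroys an open set of maps into a
probabilistic powerdomain.

Write $\one=(1,1,1,1)$ and $\ell(x)=x_1+x_2-x_3-x_4$. For $\eta\geq0$ put
\[
 \Sigma_\eta=\{x\in(0,1]^4:|\ell(x)|\leq\eta\},\qquad
 R=\Sigma_0\cap[\tfrac18,\tfrac78]^4,\qquad\varepsilon=\tfrac1{100}.
\]
In this section, vectors are ordered coordinatewise.

\begin{lemma}\label{lem:slab}
If $\eta>0$, there is no monotone map $T:\Sigma_\eta\to\mathbb R^4$ such
that $\ell\circ T=0$ and $|T_i(x)-x_i|<2\varepsilon$ for all $x\in R$ and
all $i$.
\end{lemma}
\begin{proof}
Suppose that $T$ exists. Choose $n\geq2$ with $h=1/(4n)\leq\eta$, and let
$u_i$ be $h$ times the $i$th unit vector. Put
\[
 v_1=u_1+u_3,\qquad v_2=u_1+u_4,\qquad v_3=u_2+u_3,\qquad
 d_{ik}(x)=T_i(x+v_k)-T_i(x).
\]
Let $x=\frac14\one+\sum_ka_kv_k$ with integers $0\leq a_k<n$. Put
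$m=x+u_1$ and $x'=m-u_2$. Then $m\in\Sigma_\eta$, and the points $x$, $x'$,
$x+v_2$ and $x+v_1=x'+v_3$ lie in $R$. The first two are below $m$, and the
last two are above $m$. Since $\ell\circ T=0$ and $T$ is monotone,
\begin{align*}
 T_1(m)-T_1(x)&\leq T_3(m)-T_3(x)+T_4(m)-T_4(x)
   \leq d_{32}(x)+d_{41}(x),\\
 T_1(x+v_1)-T_1(m)&\leq T_1(x'+v_3)-T_1(x')=d_{13}(x').
\end{align*}
Adding the two lines gives
\[
 d_{11}(x)\leq d_{32}(x)+d_{41}(x)+d_{13}(x').
\]
Sum this over the $n^3$ points $x$. Each of the four sums telescopes along
$n^2$ segments with endpoints in $R$. On the left, the first coordinate
grows by $nh=\frac14$ along each segment. On the right, the coordinate
concerned is constant along each segment. Hence
$\frac14-4\varepsilon<12\varepsilon$, which is false.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:negative}]
Fix a finite set $Z\subseteq\Sigma_0\cap[\frac1{10},\frac9{10}]^4$ of
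rational points such that every $x\in R$ admits $z,z'\in Z$ with
\begin{equation}\label{eq:net}
 x-\varepsilon\one\leq z\leq x\leq z'\leq x+\varepsilon\one .
\end{equation}
Let $\eta_e=2^{-t}$ if the $e$th Turing machine halts after exactly $t$
steps, and $\eta_e=0$ if it never halts. For rational $c\geq0$, the
relation $c\leq\eta_e$ is decidable.

\emph{Step 1: the domain.}
Form $D_e$ from $\Sigma_{\eta_e}$ by adding, for each $z\in Z$, a new
maximal point $\hat z$ above exactly the points $x\leq z$. Let $D$ be the
disjoint union of all the $D_e$, with a least element added. Directed
suprema in $\Sigma_{\eta_e}$ are coordinatewise, and each $\hat z$ is
compact.

For $k\geq1$ define $q_k:D\to D$ as follows. On $D_e$ with $e<k$, it fixes
every $\hat z$ and sends $x$ to $x-\one/k$ when $\min_ix_i>1/k$. It sends
all other points to $\bot$. These maps are Scott continuous and increase to
$\id_D$. A separator for $q_k$ consists of $\bot$ and, for each $e<k$, the
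points $\hat z$ and a finite rational $1/(2k)$-net of
$\Sigma_{\eta_e}\cap[1/(2k),1]^4$ in the maximum norm. Such a net can be
computed, since $\eta_e$ can be approximated from below to any prescribed
precision. So $D$ is an FS-domain with a computable FS approximate identity
and computable separators.

The points $\bot$ and $\hat z$ and the rational points of the sets
$\Sigma_{\eta_e}$ form a decidable basis. Within $\Sigma_{\eta_e}$, the
relation $\ll$ is strict inequality in every coordinate. Take the basis
elements $b$ as atoms, with $O(b)=\Up b$ and $K(b)=\up b$. An inclusion
$\bigcap_i\up b_i\subseteq\bigcup_j\Up b'_j$ is decidable. Apart from
trivial cases, the $b_i$ lie in one $D_e$, and the finitely many points
$\hat z$ can be tested directly. The remaining counterexamples are the
points of an explicit finite union of compact rational polytopes at which
$|\ell|\leq\eta_e$. We compute the minimum of $|\ell|$ on this union and
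compare it with $\eta_e$. Thus $D$ is effectively given, with decidable
entailment.

\emph{Step 2: the formulas.}
In $\BB^2$ put $U_1=\{\ttt\}\times\BB$, $U_2=\BB\times\{\ttt\}$,
$U_3=U_1\cap U_2$ and $U_4=U_1\cup U_2$. Let $U'_i$ be the upper set of
points that have no upper bound in $U_i$. It is disjoint from $U_i$, and
every maximal point lies in $U_i$ or in $U'_i$. Put $c=(1,1,0,2)$.
For $f\in Y=[D\to\Vsub(\BB^2)]$, consider the conditions
\begin{equation}\label{eq:phi}
 f(z)(U_i)>\frac{c_i+z_i-\varepsilon}4,\qquad
 f(\hat z)(U'_i)>1-\frac{c_i+z_i+\varepsilon}4
 \qquad(z\in Z,\ 1\leq i\leq4),
\end{equation}
with $z$ and $\hat z$ taken in $D_e$. They define $O(\varphi_e)$ for a
formula $\varphi_e$ that is computable from $e$. We claim that
\begin{equation}\label{eq:halt}
 O(\varphi_e)\neq\varnothing\quad\Longleftrightarrow\quad\eta_e=0 .
\end{equation}

Suppose that $\eta_e=0$. For $x\in\Sigma_0$, let $f(x)$ put the masses
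\[
 \frac{x_3}4,\qquad\frac{1+x_1-x_3}4,\qquad\frac{1+x_2-x_3}4,\qquad
 \frac{2-x_4}4
\]
on $(\ttt,\ttt)$, $(\ttt,\bot)$, $(\bot,\ttt)$ and $(\bot,\bot)$,
respectively. This is a probability valuation with
$f(x)(U_i)=(c_i+x_i)/4$. Obtain $f(\hat z)$ from $f(z)$ by replacing each
$\bot$ by $\fff$, and put $f=0$ outside $D_e$. Then $f$ is Scott continuous
and satisfies \eqref{eq:phi}.

Conversely, let $f$ satisfy \eqref{eq:phi}, and put
$T_i(x)=4f(x)(U_i)-c_i$ for $x\in\Sigma_{\eta_e}$. The map $T$ is monotone,
and modularity gives $\ell\circ T=0$. Since
$f(z)(U_i)\leq f(\hat z)(U_i)\leq1-f(\hat z)(U'_i)$, we have
$|T_i(z)-z_i|<\varepsilon$ for $z\in Z$. By \eqref{eq:net},
$|T_i(x)-x_i|<2\varepsilon$ on $R$. Lemma~\ref{lem:slab} now forces
$\eta_e=0$. This proves \eqref{eq:halt}.

\emph{Step 3: the conclusions.}
If $Y$ had an effective basis $(b_n,W_n)$, then $O(\varphi_e)$ would be
nonempty exactly when it contains some $b_n$. By \eqref{eq:halt}, the set
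of non-halting machines would be r.e., which is false. The same argument
applies to every presentation of $Y$ that makes evaluation computable,
since \eqref{eq:phi} involves only finitely many evaluations at computable
points.

In $[Y\to\BB]$, the compact reading of
$(\varphi_e\to\ttt)\wedge(\varphi_e\to\fff)$ is empty exactly when
$O(\varphi_e)$ is nonempty. So this formula entails the empty disjunction
if and only if the $e$th machine never halts. Hence entailment in
$[Y\to\BB]$ is not r.e.
\end{proof}

\end{document}
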